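\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Affine Bids and the Optimality of the Regular Simplex\\ in Gaussian Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to divide a standard Gaussian population in $\R^d$ into $k$ measurable cells, of any shape and size, so as to minimize the mean squared distance to the cell centroids. When $d\ge k-1$, the natural candidate places the centroids at the vertices of a regular simplex. We prove that this candidate is the unique optimum, up to orthogonal transformations, for every $k$ above an absolute constant. The minimum is then $d-\frac{k}{k-1}(\E M)^2$, where $M$ is the maximum of $k$ independent standard normal variables. For every $k$, we show that this formula is correct up to $\Var M$, and we reduce its exactness to an inequality in one real variable, which we verify only for large $k$. The proof assigns an affine bid to each cell, bounds the level sets of the highest bid, and shows that no cell gains by changing the steepness of its bid. The bound extends to every population that is dominated by a Gaussian in the convex order.
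\end{abstract}

\section{Introduction}

The representation of a Gaussian vector by finitely many points is a basic problem of quantization theory (see, e.g., Graf and Luschgy, 2000). It is also the population version of $k$-means clustering and, in statistics, the problem of principal points (Flury, 1990). One chooses $k$ cells, represents each by its centroid, and minimizes the mean squared error. On the line, the first-order conditions of Cox (1957) and Lloyd (1982) determine the solution. In higher dimensions they have many solutions, and global optima are rarely known.

One case has an obvious candidate. If the population is standard Gaussian in $\R^d$ and $k\le d+1$, the centroids can be placed at the vertices of a regular simplex. Symmetric patterns of this kind have long been used as candidates (Iyengar and Solomon, 1983; Tarpey, 1998), but to our knowledge the simplex has not been proved optimal for any $k\ge4$. One reason is that its optimality implies the simplex mean width conjecture, which was open for decades (Litvak, 2018).

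The benchmark for this question is Mulgund (2026), who proves that conjecture together with the weak simplex conjecture of communication theory. His result compares configurations of points of \emph{equal length}. The centroids of a partition need not have equal length, since a small outlying cell has a long centroid and a central cell has a short one. The restriction matters: in the communication problem, the simplex can cease to be optimal once lengths may differ (Steiner, 1994).

We describe the unrestricted problem in the language that Fujishima (2026) uses for a linear city. His households may hold arbitrary measurable sets of land but, apart from rent, care only about the measure and the centroid of what they hold. Their bids for land are therefore affine in location, and convex parcels emerge from competition among the bids. An allocation is then tested against the deviations of one household at a time. A quantizer cell also matters only through its measure and centroid. It too has an affine bid, whose slope is the centroid. The quality of a partition is governed by the highest bid, which we call the rent, and the sets on which the rent lies below a given level are convex polyhedra.

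We first bound the Gaussian measure of these polyhedra in terms of the steepness of each bid alone. Let $M$ be the maximum of $k$ independent standard normal variables. The bound shows, for every $k$, that no partition improves on the simplex by more than $\Var M$ (Proposition \ref{prop:all}).

We then linearize the bound at the simplex. This separates the cells and leaves a single question, namely whether one cell can gain by making its bid steeper or flatter (Proposition \ref{prop:criterion}). Either change gains at some rent levels and loses at others, so the answer depends on the whole distribution of the rent. We show that, for large $k$, neither small nor large changes are profitable. Our main result follows (Theorem \ref{thm:main}): there is an absolute constant $k_0$ such that, whenever $k_0\le k\le d+1$, the minimal mean squared error is
\[
 d-\frac{k}{k-1}(\E M)^2,
\]
and only a regular simplex attains it.

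This falls short of the statement for all $k$. Finitely many values of $k$ remain, and we have not computed $k_0$, which our estimates would make very large. For each remaining value, it suffices to verify the one-variable inequality in Proposition \ref{prop:criterion}, which does not involve $d$.

The paper proceeds as follows. Sections \ref{sec:relation} and \ref{sec:literature} discuss earlier work. Section \ref{sec:benchmark} treats the standard Gaussian population, Section \ref{sec:other} turns to other populations, and Section \ref{sec:conclusion} lists open questions. Appendix \ref{app:product} proves the product inequality that we use, and Appendix \ref{app:aux} contains the auxiliary estimates.

\subsection{Relation to Mulgund (2026)}\label{sec:relation}

Three ingredients of our argument are not ours. The first is a product inequality for centered log-concave functions of Gaussian variables, which belongs to the work of Nakamura and Tsuji (2025) on the Gaussian correlation inequality. The other two come from Mulgund (2026). He adds a common Gaussian term to all coordinates, which turns the simplex into an independent vector, and he tilts one-sided constraints exponentially so that the product inequality applies.\footnote{We describe these two preprints from memory. Everything that we take from them is proved below, so no step depends on their exact wording. The doubling argument in Appendix \ref{app:product} is also recalled from this line of work.} Lemmas \ref{lem:product} and \ref{lem:polyhedra} should be credited to these sources. The second lemma only restates the tilting argument for unequal thresholds.

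With equal lengths, these ingredients compare a configuration with the simplex at every level separately. With unequal lengths, such a comparison is false (Example \ref{ex:why}). Moreover, the lower bound vanishes at low levels whenever one bid is flatter than those of the simplex, so its direct linearization diverges. Our contribution is the treatment of unequal lengths: the bound for all $k$, a truncated linearization that remains tight at the simplex, and the resulting optimality and uniqueness theorem.

\subsection{Related Literature}\label{sec:literature}

The related work falls into two groups. The first concerns optimal quantizers. That their cells are polyhedra represented by their centroids is classical (Lloyd, 1982), and Lemma \ref{lem:bids} expresses this fact in the language of Fujishima (2026). Flury (1990) solves the case of two points for elliptical populations. Tarpey, Li, and Flury (1995) show that the optimal points of such a population span a leading principal subspace. Most other sharp results let $k\to\infty$ with $d$ fixed. They include the theorem of Zador (1982) and results on hexagonal cells in the plane (e.g., Bourne and Cristoferi, 2021). In three dimensions, Bourne, Cagnetti, and Roper (2026) and Luo (2026) study optimality among lattices. Our result is instead an exact solution for finite $k$ and $d$.

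The second group concerns extremal partitions of Gaussian space. Milman and Neeman (2022) prove that simplicial partitions minimize Gaussian perimeter among partitions with given masses. Khot and Naor (2009) maximize the sum of the squared first moments of the cells. Their objective differs from ours only in how the cells are weighted, yet in $\R^3$ its maximizer has just three nonempty cells (Heilman, Jagannath, and Naor, 2013). Symmetry of the objective therefore does not decide the question when masses are free.

\section{The Standard Gaussian Benchmark}\label{sec:benchmark}

This section first replaces partitions by affine bids and bounds the distribution of the highest bid. It then reduces the optimality of the simplex to a problem for one cell and solves that problem for large $k$.

\subsection{Environment}

Let $X$ be a standard Gaussian vector in $\R^d$ with law $\gamma$, and let $k\ge2$. We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\bar\Phi:=1-\Phi$. A partition $A=(A_1,\dots,A_k)$ of $\R^d$ into measurable cells has masses $m_i:=\gamma(A_i)$ and centroids $z_i:=m_i^{-1}\int_{A_i}x\,d\gamma$, where $z_i:=0$ if $m_i=0$. Its \emph{distortion} is
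\[
 D(A):=\sum_{i=1}^k\int_{A_i}|x-z_i|^2\,d\gamma=d-G(A),
 \qquad G(A):=\sum_{i=1}^k m_i|z_i|^2 .
\]
Thus $G(A)$ is the variance that the partition explains.

Let $M$ be the maximum of $k$ independent standard normal variables, and put
\[
 \kappa:=\E M,\qquad w:=\frac{k}{k-1}\,\kappa .
\]
We call $z=(z_1,\dots,z_k)$ a \emph{standard simplex} if
\begin{equation}\label{eq:simplex}
 \ip{z_i}{z_j}=w^2\Bigl(\mathbf 1_{\{i=j\}}-\frac1k\Bigr)\qquad\text{for all }i,j.
\end{equation}
This is a regular simplex centered at the origin, with $|z_i|^2=w\kappa$. It exists if and only if $d\ge k-1$, and it is unique up to orthogonal transformations.

\subsection{Cell Optimization and Affine Bids}

The \emph{bid} of a point $\zeta\in\R^d$ for a location $x$ is
\[
 \Psi_\zeta(x):=\ip{\zeta}{x}-\tfrac12|\zeta|^2=\tfrac12\bigl(|x|^2-|x-\zeta|^2\bigr).
\]
For any list $z=(z_1,\dots,z_k)$, define the \emph{rent} and its mean by
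\[
 p_z(x):=\max_i\Psi_{z_i}(x),\qquad R(z):=\E\,p_z(X).
\]
The \emph{dominance regions} of $z$ are the sets on which each bid is highest, with ties going to the smallest index. They are the Voronoi cells of $z$.

\begin{lemma}[From partitions to bids]\label{lem:bids}
\begin{enumerate}
\item[(i)] If $z$ lists the centroids of $A$, then $G(A)\le2R(z)$. Equality holds if and only if $\Psi_{z_i}=p_z$ almost everywhere on $A_i$ for each $i$.
\item[(ii)] If $A$ consists of the dominance regions of a list $z$, then $G(A)\ge2R(z)$.
\item[(iii)] If $z$ is a standard simplex, then $2R(z)=w\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cell with mass $m$ and centroid $c$ satisfies $\int\Psi_\zeta\,d\gamma=\frac m2(|c|^2-|\zeta-c|^2)$, where the integral is over the cell. Taking $\zeta=c$ and using $\Psi_{z_i}\le p_z$ gives (i). Dropping the term $|\zeta-c|^2$ gives (ii). For (iii), the vector $(\ip{z_i}{X})_i$ has the law of $w(\xi_i-\bar\xi)_i$, where the $\xi_i$ are independent standard normal variables with average $\bar\xi$. Hence $R(z)=w\kappa-w\kappa/2$.
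\end{proof}

It therefore suffices to maximize the mean rent over all lists $z$.

\subsection{Level Sets of the Rent}

For $s\in\R$, define
\begin{equation}\label{eq:defs}
 r:=\frac{\phi(s)}{\Phi(s)},\qquad y:=s+r,\qquad \ell(y):=-\log\Phi(s)-\frac{r^2}{2}.
\end{equation}
By Lemma \ref{lem:mills} in Appendix \ref{app:aux}, $s\mapsto y$ is an increasing bijection from $\R$ onto $(0,\infty)$. The function $\ell$ is therefore well defined on $(0,\infty)$. It is positive and decreasing, with $\ell'(y)=-r$ and $\ell(0+)=\infty$. We set $\ell:=\infty$ on $(-\infty,0]$. Whenever $s$, $r$, and $y$ appear together, they are related by \eqref{eq:defs}.

Inside expectations, $r$ and $y$ are evaluated at $s=M$. The density of $M$ is $k\Phi(s)^kr$, and integration by parts gives $\kappa=k(k-1)\int\Phi^{k-2}\phi^2=(k-1)\E r$. Hence
\begin{equation}\label{eq:means}
 \E r=\frac wk,\qquad \E y=w.
\end{equation}

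The following inequality is proved in Appendix \ref{app:product}.

\begin{lemma}[Centered product inequality]\label{lem:product}
Let $X_1,\dots,X_k$ be jointly Gaussian, each standard normal. Let $f_1,\dots,f_k:\R\to[0,\infty)$ be bounded and log-concave, with $\E f_i(X_i)>0$ and $\E X_if_i(X_i)=0$. Then $\E\prod_if_i(X_i)\ge\prod_i\E f_i(X_i)$.
\end{lemma}

Because bids are affine, each level set of the rent is cut out by $k$ linear constraints. The next lemma bounds the measure of such a set.

\begin{lemma}[Gaussian measure of a polyhedron]\label{lem:polyhedra}
Let $g$ be standard Gaussian in $\R^n$, let $u_1,\dots,u_k$ be unit vectors, and let $t_1,\dots,t_k\in\R$. For every $h\in\R^n$,
\[
 \Pr\{\ip{u_i}{g}\le t_i\text{ for all }i\}\ge e^{-F(h)},
 \qquad F(h):=\frac{|h|^2}{2}+\sum_{i=1}^k\ell\bigl(t_i+\ip{u_i}{h}\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $F$ is finite somewhere. It is smooth on the open set where it is finite, and it tends to infinity at the boundary of that set and as $|h|\to\infty$. It therefore has a minimizer, and it suffices to treat that $h$. Let $y_i:=t_i+\ip{u_i}{h}>0$, with associated values $s_i$ and $r_i$. The first-order condition reads $h=\sum_ir_iu_i$. Translating $g$ by $h$ shows that the probability equals
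\[
 e^{-|h|^2/2}\,\E\prod_if_i(\ip{u_i}{g}),\qquad f_i(x):=e^{r_ix}\mathbf 1_{\{x\le y_i\}}.
\]
Each $f_i$ is bounded and log-concave. Completing the square gives $\int f_i\phi=e^{r_i^2/2}\Phi(s_i)=e^{-\ell(y_i)}$ and $\int xf_i\phi=e^{r_i^2/2}\{r_i\Phi(s_i)-\phi(s_i)\}=0$. Lemma \ref{lem:product} now gives the claim.
\end{proof}

Fix a list $z$, let $Z$ be a standard normal variable independent of $X$, and put $a:=w/\sqrt k$. We add $aZ$ to every bid and define the \emph{steepness} of bid $i$ and the corresponding unit normal by
\[
 v_i:=\sqrt{|z_i|^2+a^2}\ge a,\qquad u_i:=\frac{(z_i,a)}{v_i}\in\R^{d+1}.
\]
By \eqref{eq:simplex}, $z$ is a standard simplex exactly when every $v_i$ equals $w$ and the $u_i$ are orthogonal. Let
\[
 T:=\max_i\Bigl\{\ip{z_i}{X}+aZ-\frac{v_i^2}{2}\Bigr\}=p_z(X)+aZ-\frac{a^2}{2},
\]
so that
\begin{equation}\label{eq:RT}
 2R(z)=2\,\E T+\frac{w^2}{k}.
\end{equation}
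Let $s,B\in\R$. Apply Lemma \ref{lem:polyhedra} with $g=(X,Z)$, $t_i=(B-wr+v_i^2/2)/v_i$, and $h=(0,\sqrt k\,r)$. Since $\ip{u_i}{h}=wr/v_i$ and $r^2/2=-\log\Phi(s)-\ell(y)$, we obtain
\begin{equation}\label{eq:level}
 \Pr\{T\le B-wr\}\ge\Phi(s)^k\exp\Bigl(-\sum_{i=1}^k\Bigl\{\ell\Bigl(\frac{B}{v_i}+\frac{v_i}{2}\Bigr)-\ell(y)\Bigr\}\Bigr).
\end{equation}
The right-hand side does not depend on the angles between the bids. One choice of $B$ removes the steepnesses as well.

\begin{proposition}[A bound for every number of cells]\label{prop:all}
For all $k\ge2$ and $d\ge1$, every list $z$ satisfies $2R(z)\le w\kappa+\Var M$. Consequently, every partition satisfies $D(A)\ge d-w\kappa-\Var M$.
\end{proposition}

\begin{proof}
Take $B=y^2/2$. Then $B/v_i+v_i/2\ge y$, so \eqref{eq:level} gives $\Pr\{T\le y^2/2-wr\}\ge\Phi(s)^k$. The map $s\mapsto y^2/2-wr$ is an increasing bijection of $\R$, so $T$ is stochastically dominated by its value at $M$. By \eqref{eq:means}, \eqref{eq:RT}, and the identity $w^2(1-1/k)=w\kappa$,
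\[
 2R(z)\le\E y^2-\frac{2w^2}{k}+\frac{w^2}{k}=w\kappa+\Var y.
\]
Finally, $\Var y\le\Var M$ because $0<dy/ds<1$.
\end{proof}

The loss arises because each bid is allowed the steepness that suits it best at each level. An actual bid has the same steepness at all levels, and we now exploit this.

\subsection{Supporting the Simplex}

\subsubsection{A One-Cell Criterion}

Take $B=wy-w^2/2$ in \eqref{eq:level}. For a steepness $v>0$, write
\[
 \delta:=v-w,\qquad \eta:=y-w,\qquad y_v:=\frac{wy-w^2/2}{v}+\frac v2 .
\]
Direct computation gives
\begin{equation}\label{eq:identities}
 y_v-y=\frac{\delta}{v}\Bigl(\frac\delta2-\eta\Bigr),
 \qquad
 y_v^2-(y_v-v)^2=y^2-\eta^2 .
\end{equation}
We measure the gain of a cell that changes its steepness from $w$ to $v$ by
\begin{equation}\label{eq:gain}
 \mathcal E_k(v):=\E Q_v=k\int_\R\Phi(s)^k\,r\,Q_v\,ds,
 \qquad
 Q_v:=\frac{\min\{\ell(y_v)-\ell(y),\,1+k\ell(y)\}}{r}.
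\end{equation}
The integral converges absolutely. Indeed, $|rQ_v|\le1-k\log\Phi(s)$ controls it at $-\infty$, and $|rQ_v|\le\ell(y_v)+\ell(y)$ controls it at $+\infty$. Note that $\mathcal E_k(w)=0$.

\begin{proposition}[One-cell criterion]\label{prop:criterion}
For all $k\ge2$ and $d\ge1$, every list $z$ satisfies
\begin{equation}\label{eq:separated}
 2R(z)\le w\kappa+\frac{2w}{k}\sum_{i=1}^k\mathcal E_k(v_i).
\end{equation}
Suppose that
\begin{equation}\label{eq:criterion}
 \mathcal E_k(v)<0\qquad\text{for all }v\ge w/\sqrt k\text{ with }v\ne w.
\end{equation}
Then $2R(z)\le w\kappa$, with equality only if $z$ is a standard simplex.
\end{proposition}

\begin{proof}
Let $S:=T/w+w/2$. With our choice of $B$, the event in \eqref{eq:level} is $\{S\le s\}$. We claim that
\begin{equation}\label{eq:linear}
 \Pr\{S\le s\}\ge\Phi(s)^k\Bigl(1-\sum_{i=1}^krQ_{v_i}\Bigr).
\end{equation}
If every minimum in \eqref{eq:gain} is attained by its first term, this follows from \eqref{eq:level} and $e^{-x}\ge1-x$. Otherwise one summand equals $1+k\ell(y)$, and each of the others is at least $-\ell(y)$ because $\ell\ge0$. The right-hand side of \eqref{eq:linear} is then negative, and the claim holds trivially. Integrating gives
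\[
 \kappa-\E S=\int_\R\bigl(\Pr\{S\le s\}-\Phi(s)^k\bigr)\,ds\ge-\frac1k\sum_i\mathcal E_k(v_i).
\]
By \eqref{eq:RT}, $2R(z)=2w\,\E S-w\kappa$, which proves \eqref{eq:separated}.

Now assume \eqref{eq:criterion} and $2R(z)=w\kappa$. Then every $v_i$ equals $w$, and $S=\max_iX_i$ with $X_i:=\ip{u_i}{(X,Z)}$. By \eqref{eq:linear}, $\Pr\{S\le s\}\ge\Phi(s)^k$ for all $s$. Since $\E S=\kappa$, equality holds for all $s$. For $i\ne j$, it follows that
\[
 k\bar\Phi(s)-k^2\bar\Phi(s)^2\le\Pr\{S>s\}\le k\bar\Phi(s)-\Pr\{X_i>s,\ X_j>s\}.
\]
If $\rho:=\ip{u_i}{u_j}$ were positive, conditioning on $X_i$ would give
\[
 \Pr\{X_i>s,\ X_j>s\}\ge\bar\Phi(s)\,\bar\Phi\Bigl(s\sqrt{\tfrac{1-\rho}{1+\rho}}\Bigr)>k^2\bar\Phi(s)^2
\]
for large $s$, a contradiction. Hence $\ip{u_i}{u_j}\le0$ for all $i\ne j$. On the other hand, the last coordinate of $\sum_iu_i$ is $ka/w=\sqrt k$, so $\sum_{i\ne j}\ip{u_i}{u_j}\ge0$. The $u_i$ are therefore orthogonal, and $z$ is a standard simplex.
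\end{proof}

\begin{example}[Why unequal lengths matter]\label{ex:why}
The comparison with the simplex cannot be made level by level. If $v_1>w$, then $\Pr\{S>s\}\ge\bar\Phi\bigl((ws+(v_1^2-w^2)/2)/v_1\bigr)$, which exceeds $1-\Phi(s)^k$ for large $s$. Nor can the truncation in \eqref{eq:gain} be dropped. If $v<w$, then $y_v\le0$ for small $y$, so the untruncated integral is infinite however close $v$ is to $w$.

Finally, it is not enough to control the average of the squared lengths. Take $z_1=-z_2$ with $|z_1|^2=k/2$, and let the other points be zero. The average squared length is one and $\E\max_i\ip{z_i}{X}=\sqrt{k/\pi}$, whereas a regular simplex of unit vectors gives only $O(\sqrt{\log k})$. This is the phenomenon behind the counterexample of Steiner (1994). What rules it out here is that a steeper bid has a lower intercept.\qed
\end{example}

\subsubsection{Small and Large Deviations}

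We verify \eqref{eq:criterion} for large $k$. Below, $C$ denotes absolute constants, and $o(1)$ refers to $k\to\infty$, uniformly in the other variables. Call a level \emph{low} if $y<3w/4$ and \emph{regular} otherwise. Lemma \ref{lem:tails} in Appendix \ref{app:aux} shows that $w\to\infty$, that the density $f_k$ of $\eta$ satisfies
\begin{equation}\label{eq:density}
 f_k(\eta)\,e^{\eta^2/2}\le Cw\,e^{-w|\eta|}\qquad\text{at regular levels},
\end{equation}
and that low levels are negligible in the sense that
\begin{equation}\label{eq:low}
 \varepsilon_k:=k\int_{\{y<3w/4\}}\Phi(s)^k\bigl(1+k\ell(y)\bigr)(1+y^{-2})\,ds=o(1/w).
\end{equation}
Since $r\le1/y\le1+y^{-2}$, the probability of a low level is at most $\varepsilon_k$.

At a regular level, put $y_*:=\sqrt{y^2-\eta^2}=\sqrt{2wy-w^2}$. There $y_v>0$, and \eqref{eq:identities} gives, for every $v>0$,
\begin{equation}\label{eq:star}
 \min\{y,y_v\}\ge y_*\ge\frac{w}{\sqrt2},\qquad \phi(y_*)=\phi(y)\,e^{\eta^2/2}.
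\end{equation}

\begin{lemma}[Small deviations]\label{lem:small}
For all sufficiently large $k$, $\mathcal E_k(v)\le-\delta^2/(4v)$ whenever $|\delta|\le1$.
\end{lemma}

\begin{proof}
Let $x:=y_v-y$. By \eqref{eq:means} and \eqref{eq:identities}, $\E x=\delta^2/(2v)$, so
\[
 \mathcal E_k(v)=-\frac{\delta^2}{2v}+\E(Q_v+x).
\]
If $y_v>0$, Taylor's formula and $\ell'(y)=-r$ give
\begin{equation}\label{eq:taylor}
 r(Q_v+x)\le\tfrac12x^2\ell''(u)\qquad\text{for some $u$ between $y$ and $y_v$.}
\end{equation}

Consider first a regular level. The function $u\phi(u)$ decreases for $u\ge1$, so \eqref{eq:star} and Lemma \ref{lem:mills}(iii) yield
\[
 \frac{\ell''(u)}{r}\le(1+o(1))\frac{y_*\phi(y_*)}{\phi(y)}\le(1+o(1))\,y\,e^{\eta^2/2}.
\]
Moreover, $x^2\le(\delta/v)^2(|\eta|+\frac12)^2$ and $y/v\le(1+o(1))(1+|\eta|)$. Hence
\[
 Q_v+x\le(1+o(1))\frac{\delta^2}{2v}\,(1+|\eta|)\bigl(|\eta|+\tfrac12\bigr)^2e^{\eta^2/2}.
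\]
The product of the last three factors is at most $\frac14+C(|\eta|+|\eta|^3)e^{\eta^2/2}$. By \eqref{eq:density}, regular levels therefore contribute at most $(\frac14+o(1))\,\delta^2/(2v)$ to $\E(Q_v+x)$.

Consider next a low level. Here $|\eta|\le w$, so $|x|\le|\delta|(w+\frac12)/(w-1)\le2|\delta|$ for large $k$. If $y\ge4|\delta|$, then $u\ge y/2$ in \eqref{eq:taylor}, and Lemma \ref{lem:mills}(iv) gives $r(Q_v+x)\le C\delta^2y^{-2}$. If $y<4|\delta|$, the truncation and $r\le1/y$ give
\[
 r(Q_v+x)\le1+k\ell(y)+\frac{2|\delta|}{y}\le24\,\delta^2\bigl(1+k\ell(y)\bigr)y^{-2}.
\]
By \eqref{eq:low}, low levels contribute at most $C\delta^2\varepsilon_k=o(1)\,\delta^2/v$. Altogether, $\mathcal E_k(v)\le(-\frac34+o(1))\,\delta^2/(2v)$.
\end{proof}

\begin{lemma}[Large deviations]\label{lem:large}
For all sufficiently large $k$, $\mathcal E_k(v)\le-1/(20w)$ whenever $v>0$ and $|\delta|\ge1$.
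\end{lemma}

\begin{proof}
Suppose first that $|\eta|\le1/8$. Then
\[
 v\,|y_v-v|=\Bigl|w\eta-\frac{(v+w)\delta}{2}\Bigr|\ge\frac{v+w}{2}\bigl(|\delta|-2|\eta|\bigr)\ge\frac{3v}{8}.
\]
By \eqref{eq:identities}, $y_v^2-y^2\ge\frac9{64}-\frac1{64}=\frac18$. Lemma \ref{lem:mills}(ii) states that $(\log\ell)'\le-y$, so $\ell(y_v)\le e^{-1/16}\ell(y)$. By Lemma \ref{lem:mills}(iii),
\[
 Q_v\le-(1-e^{-1/16})\frac{\ell(y)}{r}=-\frac{1-e^{-1/16}+o(1)}{w}.
\]
The event $|\eta|\le1/8$ has probability $1-o(1)$ by \eqref{eq:density} and \eqref{eq:low}.

At the other regular levels, \eqref{eq:star} gives $Q_v\le\ell(y_*)/r\le Ce^{\eta^2/2}/w$. By \eqref{eq:density}, they contribute at most $Ce^{-w/8}/w$. At low levels, $rQ_v\le1+k\ell(y)$, so they contribute at most $\varepsilon_k$. Thus $w\,\mathcal E_k(v)\le-(1-e^{-1/16})+o(1)$, and $1-e^{-1/16}>0.06$.
\end{proof}

\subsubsection{Optimality and Uniqueness}

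\begin{theorem}[Optimality of the regular simplex]\label{thm:main}
There is an absolute constant $k_0$ with the following property. For all $k\ge k_0$ and $d\ge1$, every partition $A$ of $\R^d$ into $k$ measurable cells satisfies
\[
 D(A)\ge d-\frac{k}{k-1}(\E M)^2 .
\]
Equality holds if and only if $A$ consists, up to null sets, of the dominance regions of a standard simplex. In particular, the bound is attained exactly when $d\ge k-1$.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:small} and \ref{lem:large} establish \eqref{eq:criterion} for all $k\ge k_0$, where $k_0$ does not depend on $d$. Let $z$ list the centroids of $A$. Lemma \ref{lem:bids}(i) and Proposition \ref{prop:criterion} give $G(A)\le2R(z)\le w\kappa$, which is the stated bound.

If equality holds, then $z$ is a standard simplex and each cell lies, up to a null set, where its bid is highest. The bids are distinct affine functions, so ties form a null set and the cells are the dominance regions. The converse follows from Lemma \ref{lem:bids}(ii) and (iii).
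\end{proof}

\begin{rem}[Mean width]
For $k\ge k_0$, the result contains the mean width inequality. Given unit vectors $e_1,\dots,e_k$, let $\sigma:=\E\max_i\ip{e_i}{X}$ and $z_i:=\sigma e_i$. Then $\sigma^2=2R(z)\le w\kappa$, and $\sqrt{w\kappa}$ is the value of $\sigma$ for a regular simplex.\qed
\end{rem}

\section{Other Populations}\label{sec:other}

Because the rent is convex, replacing a population by a mean-preserving contraction cannot raise its mean. The same principle makes intervals the cheapest holdings under a convex rent in Fujishima (2026). For a centered, square-integrable random vector $Y$ in $\R^d$, let $G_Y(A)$ be the explained variance, computed from the masses and centroids under the law of $Y$.

\begin{corollary}[Populations dominated by a Gaussian]
Let $k\ge k_0$ and $\lambda>0$, and suppose that $\E f(Y)\le\E f(\sqrt\lambda X)$ for every convex $f:\R^d\to\R$. Then $G_Y(A)\le\lambda w\kappa$ for every partition $A$ into $k$ cells.

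Suppose in particular that $Y$ is Gaussian and that the largest eigenvalue $\lambda$ of its covariance matrix has multiplicity at least $k-1$. Then the bound is attained, and the optimal lists of centroids are exactly the standard simplices, scaled by $\sqrt\lambda$, that lie in the corresponding eigenspace.
\end{corollary}

\begin{proof}
By scaling, let $\lambda=1$. The proof of Lemma \ref{lem:bids}(i) applies to any population. For the centroids $z$ of $A$, it gives
\[
 G_Y(A)\le2\,\E p_z(Y)\le2R(z)\le w\kappa .
\]
Now let $Y$ be Gaussian with covariance matrix $\Sigma$. We may write $X=Y+Y'$, where $Y'$ is an independent centered Gaussian vector with covariance $I-\Sigma$. The hypothesis then holds by Jensen's inequality. A standard simplex in $\ker(I-\Sigma)$ sees a standard Gaussian population, so its dominance regions attain the bound.

Conversely, equality requires that $z$ be a standard simplex and that $\E p_z(Y)=\E p_z(Y+Y')$. The latter forces $p_z$ to be affine along some translate of the range of $I-\Sigma$. A maximum of affine functions is affine on an affine subspace only if all of them have the same slope along it. Hence every $z_i-z_j$ lies in $\ker(I-\Sigma)$, and so does every $z_i$, because $\sum_iz_i=0$.
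\end{proof}

For arbitrary $k$, the same argument and Proposition \ref{prop:all} give $G_Y(A)\le\lambda(w\kappa+\Var M)$.

\section{Conclusion}\label{sec:conclusion}

We have compared the regular simplex with arbitrary measurable partitions of a Gaussian population. Since a cell matters only through its mass and centroid, it can be replaced by an affine bid. A bound on the level sets of the highest bid removes the angles between the bids, and a truncated linearization separates their steepnesses. For all sufficiently large $k$, the remaining one-cell problem is solved only by the steepness of the simplex, which is therefore the unique optimum.

We leave three questions open. The first is the range $3\le k<k_0$. We expect \eqref{eq:criterion} to hold there as well, but we have not proved it. Explicit constants in Lemmas \ref{lem:small} and \ref{lem:large}, together with certified numerical integration, would be one route.

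The second is the case $k>d+1$. Inequality \eqref{eq:level} makes no use of the dimension, so it cannot identify the optimum when a simplex does not fit.

The third concerns other powers of the error. The optimal cells are still dominance regions of affine bids, but the objective no longer depends on a cell only through its mass and centroid.

\appendix
\numberwithin{lemma}{section}

\section{The Product Inequality}\label{app:product}

We use two classical results. The inequality of \v Sid\'ak (1967) states that a centered Gaussian vector $W$ satisfies $\Pr\{|W_i|\le c_i\text{ for all }i\}\ge\prod_i\Pr\{|W_i|\le c_i\}$. By integration over level sets, it implies $\E\prod_ig_i(W_i)\ge\prod_i\E g_i(W_i)$ for even, nonnegative, log-concave functions $g_i$. The theorem of Pr\'ekopa (1973) states that marginals of log-concave functions are log-concave.

\begin{proof}[Proof of Lemma \ref{lem:product}]
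Normalize so that $\int f_i\phi=1$, and let $J(f):=\E\prod_if_i(X_i)$. Define
\[
 (Kf_i)(u):=\int_\R f_i\Bigl(\frac{u+t}{\sqrt2}\Bigr)f_i\Bigl(\frac{u-t}{\sqrt2}\Bigr)\phi(t)\,dt .
\]
This function is bounded and log-concave. If $\xi$ and $\xi'$ are independent with density $f_i\phi$, then $(Kf_i)\phi$ is the density of $(\xi+\xi')/\sqrt2$. Thus $Kf_i$ satisfies the same hypotheses and normalization as $f_i$.

Let $U$ and $W$ be independent copies of $(X_1,\dots,X_k)$. Then $(U+W)/\sqrt2$ and $(U-W)/\sqrt2$ are also independent copies, so
\[
 J(f)^2=\E\prod_if_i\Bigl(\frac{U_i+W_i}{\sqrt2}\Bigr)f_i\Bigl(\frac{U_i-W_i}{\sqrt2}\Bigr).
\]
Given $U$, the $i$th pair of factors is an even log-concave function of $W_i$. \v Sid\'ak's inequality therefore gives $J(f)^2\ge J(Kf)$. By iteration, $J(f)^{2^n}\ge J(K^nf)$.

The function $(K^nf_i)\phi$ is the density of a normalized sum of $2^n$ independent centered variables with positive, finite variance. By the central limit theorem, there is $c>0$ such that, for all $i$ and all large $n$, it gives mass at least $c$ to each of $[-2,-1]$ and $[1,2]$. Being log-concave, it is then at least $c$ on $[-1,1]$. Since $\phi\le1$, the same holds for $K^nf_i$. Hence
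\[
 J(f)^{2^n}\ge c^k\Pr\{\max_i|X_i|\le1\}>0
\]
for all large $n$, which forces $J(f)\ge1$.
\end{proof}

\section{Auxiliary Estimates}\label{app:aux}

\begin{lemma}[Truncated normal functions]\label{lem:mills}
Let $r$, $y$, and $\ell$ be as in \eqref{eq:defs}, and put $V:=1-ry$.
\begin{enumerate}
\item[(i)] The map $s\mapsto y$ is a bijection from $\R$ onto $(0,\infty)$, with $dy/ds=V\in(0,1)$. Moreover, $r$ decreases from $\infty$ to $0$, and $r<1/y$.
\item[(ii)] We have $\ell'(y)=-r$, $\ell''(y)=ry/V$, and $\ell(0+)=\infty$. Moreover, $0<\ell(y)\le r/y$, so that $(\log\ell)'(y)\le-y$.
\item[(iii)] As $y\to\infty$, $V\to1$, $r\sim\phi(y)$, $\ell(y)\sim\phi(y)/y$, and $\ell''(y)\sim y\phi(y)$.
\item[(iv)] For all $s$, $\ell''(y)\le Cy^{-2}$ and $\Phi(s)(1+y^{-2})\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a standard normal $\xi$, the conditional law of $s-\xi$ given $\xi\le s$ has mean $y$ and variance $V$. Both are therefore positive. Differentiation gives $dr/ds=-ry$, $dy/ds=V$, and $d\ell/ds=-rV$, which yield the formulas for $\ell'$ and $\ell''$.

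As $s\to\infty$, we have $r\sim\phi(s)$, $y^2-s^2\to0$, and $\ell\to0$. Hence $\ell(y)$ is the integral of $r$ over $(y,\infty)$, and (iii) follows. Since $\ell''\ge ry$, integration over $(y,\infty)$ gives $r\ge y\ell(y)$.

As $s\to-\infty$, the conditional density of $|s|(s-\xi)$ is proportional to $e^{-u-u^2/(2s^2)}$ on $(0,\infty)$. Its moments converge to those of the standard exponential law, so $y\sim1/|s|$ and $V\sim y^2$. It follows that $r\sim1/y$, $\ell(0+)=\infty$, $\ell''(y)\sim y^{-2}$, and $\Phi(s)y^{-2}\to0$. This completes (i) and (ii). Part (iv) follows from the behavior at both ends and continuity.
\end{proof}

\begin{lemma}[Tails of the level]\label{lem:tails}
As $k\to\infty$, $w\sim\sqrt{2\log k}$. Moreover, \eqref{eq:density} and \eqref{eq:low} hold for all sufficiently large $k$.
\end{lemma}

\begin{proof}
Since $\phi(t)/\bar\Phi(t)\ge t$, for every $t>0$ we have
\begin{equation}\label{eq:hazard}
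 \bar\Phi(t+u)\le e^{-tu}\bar\Phi(t)\quad(u\ge0),
 \qquad
 \bar\Phi(t-u)\ge e^{tu/2}\bar\Phi(t)\quad(0\le u\le t).
\end{equation}
Define $b$ by $k\bar\Phi(b)=1$, so that $b\sim\sqrt{2\log k}$. By \eqref{eq:hazard}, $\Pr\{M>b+u\}\le e^{-bu}$ for $u\ge0$, and $\Pr\{M\le b-u\}\le\exp(-e^{bu/2})$ for $0\le u\le b$. Also $\int_{-\infty}^0\Phi^k\le2^{1-k}$. Hence $\kappa=b+O(1/b)$, and $w=\kappa+\kappa/(k-1)=b+O(1/b)$. It follows that $k\phi(w)\le Cw$ and $k\bar\Phi(w)\ge c$ for an absolute constant $c>0$.

The density of $\eta$ is $k\Phi(s)^kr/V$. At regular levels, Lemma \ref{lem:mills}(iii) gives $r/V\le C\phi(y)=C\phi(w)e^{-w\eta-\eta^2/2}$. Therefore
\[
 f_k(\eta)\,e^{\eta^2/2}\le Cw\,e^{-w\eta}\,\Phi(s)^k .
\]
This proves \eqref{eq:density} for $\eta\ge0$. For $\eta<0$, use $s\le y$ and \eqref{eq:hazard} to obtain
\[
 \Phi(s)^k\le\exp\bigl(-k\bar\Phi(y)\bigr)\le\exp\bigl(-c\,e^{w|\eta|/2}\bigr)\le Ce^{-2w|\eta|},
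\]
which gives \eqref{eq:density} in this case as well.

For \eqref{eq:low}, note that $\ell(y)\le-\log\Phi(s)$ and that $x(1-\log x)\le2\sqrt x$ on $(0,1]$. Hence $\Phi(s)^k(1+k\ell(y))\le2\Phi(s)^{k/2}$. Let $s_0\le3w/4$ be the value of $s$ at which $y=3w/4$. Since $\int_{-\infty}^{s}\Phi=\Phi(s)\,y$, Lemma \ref{lem:mills}(iv) gives
\[
 \varepsilon_k\le Ck\int_{-\infty}^{s_0}\Phi(s)^{k/2-1}\,ds\le Ckw\,\Phi(3w/4)^{k/2-2}.
\]
Finally, $k\bar\Phi(3w/4)=k^{7/16+o(1)}$, so the last factor is at most $\exp(-k^{2/5})$ for large $k$.
\end{proof}

\end{document}
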